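\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title{On a Short Proof of the Generalized Gap Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\alpha$ be a real or $p$-adic algebraic number of degree $d \geq 3$, let $\beta$ be an irrational element of $\Q(\alpha)$, and let $(d/2) + 1 < \mu < d$. Consider rational approximations of exponent $\mu$ to $\alpha$ and $\beta$ whose heights $H_1 \leq H_2$ exceed a computable bound. Mosunov proved that $H_2 \gg H_1^{\mu - d/2}$, unless one linear fractional transformation with integer coefficients sends $\alpha$ to $\beta$ and the first approximation to the second. We give a short proof of this theorem, with computable constants, which treats the real and $p$-adic cases together. It uses two polynomial relations between $\alpha$ and $\beta$, one linear in each variable, and needs only linear algebra, Taylor's formula and the Euclidean algorithm.
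\end{abstract}

\section{Introduction}

A basic fact of Diophantine approximation is that very good rational approximations to a real number $\alpha$ are sparse. Suppose that two different fractions $x_1/y_1$ and $x_2/y_2$, with $1 \leq y_1 \leq y_2$, satisfy $|\alpha - x_i/y_i| < y_i^{-\mu}$. Their distance from each other is at least $1/(y_1y_2)$ and less than $2y_1^{-\mu}$, whence
$$
y_2 > \tfrac12\, y_1^{\mu - 1}.
$$
This is the classical \emph{gap principle}. For algebraic $\alpha$ and suitable $\mu$ it has a counterpart, the \emph{Thue-Siegel principle}, which bounds $y_2$ from above by a power of $y_1$ once $y_1$ is large; see Thue \cite{thue} and Bombieri and Mueller \cite{bombieri-mueller}. The two principles together limit the number of good approximations.

Mosunov \cite{mosunov} extended the gap principle to fractions which approximate two \emph{different} elements of a number field (see also his thesis \cite{mosunov-thesis}), and applied the extension to Thue inequalities \cite{mosunov} and to equations of Thue-Mahler type \cite{mosunov-thue-mahler}. The purpose of this article is to give a simpler proof of his two gap principles \cite[Theorems 1.1 and 1.2]{mosunov}, which we now recall. Throughout, $x_1/y_1$ and $x_2/y_2$ are reduced fractions, and
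$$
H_i = \max(|x_i|, |y_i|) \qquad (i = 1, 2)
$$
are their \emph{heights}.

\begin{thm} \label{thm:archimedean}
\emph{(Mosunov's Archimedean gap principle)} Suppose that $\alpha \in \R$ is algebraic of degree $d \geq 3$, that $\beta \in \Q(\alpha) \setminus \Q$, that $(d/2) + 1 < \mu < d$ and that $C_0 > 0$. From these data one can compute $C_1, C_2 > 0$ such that the conditions $H_2 \geq H_1 \geq C_1$ and
\begin{equation} \label{eq:approximation}
\left|\alpha - \frac{x_1}{y_1}\right| < \frac{C_0}{H_1^\mu}, \qquad \left|\beta - \frac{x_2}{y_2}\right| < \frac{C_0}{H_2^\mu}
\end{equation}
imply that $H_2 > C_2^{-1}H_1^{\mu - d/2}$ or that
\begin{equation} \label{eq:transformation}
\beta = \frac{s\alpha + t}{u\alpha + v}, \quad \frac{x_2}{y_2} = \frac{sx_1 + ty_1}{ux_1 + vy_1} \quad \text{for some $s, t, u, v \in \Z$, $sv \neq tu$.}
\end{equation}
\end{thm}

For a prime $p$, we use the absolute value on $\Q_p$ with $|p|_p = 1/p$.

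\begin{thm} \label{thm:non-archimedean}
\emph{(Mosunov's non-Archimedean gap principle)} Suppose that $\alpha \in \Q_p$ is algebraic of degree $d \geq 3$ over $\Q$, that $\beta \in \Q(\alpha) \setminus \Q$, that $(d/2) + 1 < \mu < d$ and that $C_0 > 0$. From these data one can compute $C_3, C_4 > 0$ such that the conditions $H_2 \geq H_1 \geq C_3$ and
\begin{equation} \label{eq:p-adic_approximation}
|y_1\alpha - x_1|_p < \frac{C_0}{H_1^\mu}, \qquad |y_2\beta - x_2|_p < \frac{C_0}{H_2^\mu}
\end{equation}
imply that $H_2 > C_4^{-1}H_1^{\mu - d/2}$ or that \eqref{eq:transformation} holds.
\end{thm}

Computability is an essential part of these statements. By Thue's theorem, \eqref{eq:approximation} has only finitely many solutions, so Theorem \ref{thm:archimedean} is vacuously true for some $C_1$; but Thue's argument does not provide a value of $C_1$.

The proof in \cite{mosunov} starts from a polynomial $R = P(X) + YQ(X)$, of the shape used by Thue, which vanishes at $(\alpha, \beta)$ and has degree $r \leq d/2$ in $X$. If $R$ is nonzero at $(x_1/y_1, x_2/y_2)$, the gap follows as in the classical case, where $R = X - Y$. If $R$ is zero there and $r = 1$, one obtains \eqref{eq:transformation}. The difficulty is to exclude vanishing when $r \geq 2$. For this Mosunov shows, by estimating the Wronskian of $P$ and $Q$, that the error in the first approximation would be $\ll H_2^{-\mu}$. He also proves that $H_2 \gg H_1^r$, by combining a resultant bound for a greatest common divisor with a root separation theorem \cite[Section 4]{mosunov}. These two inequalities contradict Liouville's theorem. The real and $p$-adic cases are carried out separately.

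From that proof we keep the idea of a minimal $R$, the two easy cases, and the idea of comparing the two errors. The new step is to exchange the roles of the variables. Besides $R$, there is a polynomial $S$ which vanishes at $(\alpha, \beta)$ and has degree at most $1$ in $X$ and at most $d/2$ in $Y$. When both errors are $\ll H_2^{-\mu}$, the estimate already used for $R$ forces $S$ to vanish at the rational point too. But for $r \geq 2$ the irreducible polynomial $R$ cannot divide $S$, so the two have no common rational zero of large height. Thus neither the inequality $H_2 \gg H_1^r$ nor Liouville's theorem is needed. The Wronskian disappears as well, since the minimality of $R$ shows at once that $\partial R/\partial X$ is nonzero at $(\alpha, \beta)$. Our constants are explicit in terms of $R$ and $S$, which are found by solving linear equations. We do not estimate the coefficients of these polynomials in advance, as is done for $R$ in \cite{mosunov} by Siegel's lemma, because the theorems do not require it.

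The general devices involved are well known. Intersecting an irreducible curve with an auxiliary curve that does not contain it is familiar from the work of Bombieri and Pila \cite{bombieri-pila}. Lower bounds of Liouville type away from the common zeros of auxiliary polynomials were developed for arbitrary varieties by McKinnon and Roth \cite[Section 3]{mckinnon-roth}. None of the cited results is used in our proofs.

Section \ref{sec:auxiliary} contains two elementary lemmas, and Section \ref{sec:relations} constructs $R$ and $S$. In Section \ref{sec:archimedean} we prove Theorem \ref{thm:archimedean}, in a form which is valid over $\Q_p$ as well as over $\R$. Theorem \ref{thm:non-archimedean} is deduced from it in Section \ref{sec:non-archimedean}.

\section{Auxiliary Results} \label{sec:auxiliary}

From now on $K$ is $\R$ or $\Q_p$, and $|\cdot|$ is its absolute value. The ordinary absolute value, with which heights are always formed, is written $|\cdot|_\infty$. We fix $\alpha, \beta \in K$ and put
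$$
\xi_1 = \frac{x_1}{y_1}, \qquad \xi_2 = \frac{x_2}{y_2}, \qquad \delta_1 = |\alpha - \xi_1|, \qquad \delta_2 = |\beta - \xi_2|.
$$
For $T \in \Z[X, Y]$, let $L(T)$ be the sum of the ordinary absolute values of the coefficients of $T$, and let $T_X = \partial T/\partial X$. We also write
\begin{equation} \label{eq:taylor}
T = \sum_{i, j} c_{ij}(X - \alpha)^i(Y - \beta)^j \quad \text{and} \quad \|T\| = \sum_{i, j}|c_{ij}|.
\end{equation}

\begin{lem} \label{lem:taylor}
Let $T \in \Z[X, Y]$ satisfy $T(\alpha, \beta) = 0$, $\deg_X T \leq a$ and $\deg_Y T \leq b$. Assume that $\delta_1, \delta_2 \leq 1$.
\begin{enumerate}
\item If $T(\xi_1, \xi_2) \neq 0$, then $1 \leq L(T)\,\|T\|\,H_1^aH_2^b\max(\delta_1, \delta_2)$.
\item If $T(\xi_1, \xi_2) = 0$, then $|T_X(\alpha, \beta)|\,\delta_1 \leq \|T\|\max(\delta_1^2, \delta_2)$.
\end{enumerate}
\end{lem}

\begin{proof}
1. The number $N = y_1^ay_2^bT(\xi_1, \xi_2)$ is a nonzero integer with $|N|_\infty \leq L(T)H_1^aH_2^b$. For $K = \R$ we get $|T(\xi_1, \xi_2)| \geq H_1^{-a}H_2^{-b}$, and for $K = \Q_p$ we get $|T(\xi_1, \xi_2)| \geq |N|_p \geq 1/|N|_\infty$. Since $c_{00} = 0$ in \eqref{eq:taylor}, in both cases
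$$
\frac{1}{L(T)H_1^aH_2^b} \leq |T(\xi_1, \xi_2)| \leq \|T\|\max(\delta_1, \delta_2).
$$

2. Evaluate \eqref{eq:taylor} at $(\xi_1, \xi_2)$. The term $c_{10}(\xi_1 - \alpha)$, in which $c_{10} = T_X(\alpha, \beta)$, is the negative of the sum of the other terms. As $c_{00} = 0$, each of these contains the factor $(\xi_1 - \alpha)^2$ or the factor $\xi_2 - \beta$.
\end{proof}

\begin{lem} \label{lem:common_zeros}
Let $R, S \in \Z[X, Y]$ be coprime in $\Q[X, Y]$. One can compute from them a number $C_5$ such that $R(\xi_1, \xi_2) = S(\xi_1, \xi_2) = 0$ implies $H_1 \leq C_5$.
\end{lem}

\begin{proof}
By Gauss's lemma, $R$ and $S$ are coprime in $\Q(X)[Y]$. Running the Euclidean algorithm and clearing denominators, we find $U, V \in \Z[X, Y]$ and a nonzero $D \in \Z[X]$ with $UR + VS = D$. At a common zero we have $D(\xi_1) = 0$, so $H_1 \leq L(D)$ by the rational root theorem. Take $C_5 = L(D)$.
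\end{proof}

\section{Two Relations} \label{sec:relations}

Let $\alpha \in K$ be algebraic of degree $d \geq 3$ over $\Q$, let $\beta \in \Q(\alpha) \setminus \Q$, and put
$$
n = \lfloor d/2 \rfloor.
$$
By a \emph{relation of type $(a, b)$} we mean a nonzero $T \in \Z[X, Y]$ with $T(\alpha, \beta) = 0$, $\deg_X T \leq a$ and $\deg_Y T \leq b$.

\begin{prop} \label{prop:relations}
One can compute a relation $R$ of type $(n, 1)$ and a relation $S$ of type $(1, n)$ such that $R$ is irreducible in $\Q[X, Y]$ and $R_X(\alpha, \beta) \neq 0$.
\end{prop}

\begin{proof}
Each type allows $2n + 2 > d$ monomials. Their values at $(\alpha, \beta)$ lie in $\Q(\alpha)$, so they are linearly dependent over $\Q$. Hence relations of both types exist. Let $S$ be any relation of type $(1, n)$, and let $R$ have the least total degree among the relations of type $(n, 1)$. Both can be found by Gaussian elimination in the basis $1, \alpha, \ldots, \alpha^{d - 1}$.

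If $R$ were a product of two nonconstant polynomials in $\Q[X, Y]$, then an integer multiple of one of them would be a relation of type $(n, 1)$ of smaller total degree. So $R$ is irreducible. Further, $R$ involves $X$, because $\beta$ is irrational and $\deg_Y R \leq 1$. Thus $R_X$ is a nonzero polynomial. If it vanished at $(\alpha, \beta)$, it too would be a relation of type $(n, 1)$ of smaller total degree.
\end{proof}

For example, when $\alpha = 2^{1/5}$ and $\beta = 2^{2/5}$ we may take $R = Y - X^2$ and $S = XY^2 - 2$.

\section{The Archimedean Gap Principle} \label{sec:archimedean}

We keep the notation of Section \ref{sec:relations}. Since $n \leq d/2$, Theorem \ref{thm:archimedean} is contained in the case $K = \R$ of the following result.

\begin{thm} \label{thm:general}
Let $K = \R$ or $\Q_p$, let $\mu > n + 1$ and let $C_0 > 0$. From $\alpha$, $\beta$, $\mu$ and $C_0$ one can compute $C_6, C_7 > 0$ such that the conditions
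$$
H_2 \geq H_1 \geq C_6, \qquad \delta_1 < C_0H_1^{-\mu}, \qquad \delta_2 < C_0H_2^{-\mu}
$$
imply that $H_2 > C_7^{-1}H_1^{\mu - n}$ or that \eqref{eq:transformation} holds.
\end{thm}

\begin{proof}
Take $R$ and $S$ from Proposition \ref{prop:relations} and put
$$
A = \max\bigl(1,\ L(R)\|R\|,\ L(S)\|S\|\bigr), \qquad B = \frac{\|R\|}{|R_X(\alpha, \beta)|} \geq 1.
$$
If $\deg_X R \geq 2$, then the irreducible polynomial $R$ does not divide $S$, because $S \neq 0$ and $\deg_X S \leq 1$. In this case $R$ and $S$ are coprime, and we take $C_5$ from Lemma \ref{lem:common_zeros}. If $\deg_X R = 1$, we take $C_5 = 0$. Define
$$
C_6 = \max\left(C_5 + 1,\ (ABC_0)^{1/(\mu - n - 1)}\right), \qquad C_7 = AC_0.
$$
Under the conditions of the theorem,
\begin{equation} \label{eq:small}
\max(\delta_1, \delta_2) < C_0H_1^{-\mu} \leq C_0C_6^{n + 1 - \mu} \leq 1/B \leq 1,
\end{equation}
so Lemma \ref{lem:taylor} applies to $R$ and to $S$.

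\medskip
\textbf{Case 1.} Let $R(\xi_1, \xi_2) \neq 0$. Part 1 of Lemma \ref{lem:taylor} and \eqref{eq:small} give $1 < AC_0H_1^{n - \mu}H_2$, which is the required gap.

\medskip
\textbf{Case 2.} Let $R(\xi_1, \xi_2) = 0$ and $\deg_X R = 1$. Writing $R = (uX + v)Y - (sX + t)$, we have
$$
(u\alpha + v)\beta = s\alpha + t, \qquad (u\xi_1 + v)\xi_2 = s\xi_1 + t.
$$
If $u\alpha + v$ were zero, so would be $s\alpha + t$, and the irrationality of $\alpha$ would give $R = 0$. Hence $\beta = (s\alpha + t)/(u\alpha + v)$, and $sv \neq tu$ because $\beta$ is irrational. Consequently $u\xi_1 + v$ and $s\xi_1 + t$ are not both zero. The second equation now shows that $u\xi_1 + v \neq 0$, and \eqref{eq:transformation} follows.

\medskip
\textbf{Case 3.} Let $R(\xi_1, \xi_2) = 0$ and $\deg_X R \geq 2$. Part 2 of Lemma \ref{lem:taylor} gives $\delta_1 \leq B\max(\delta_1^2, \delta_2)$. Since $\delta_1 > 0$, we have $B\delta_1^2 < \delta_1$ by \eqref{eq:small}. Therefore
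$$
\max(\delta_1, \delta_2) \leq B\delta_2 < BC_0H_2^{-\mu}.
$$
As $H_1 > C_5$, Lemma \ref{lem:common_zeros} shows that $S(\xi_1, \xi_2) \neq 0$. Part 1 of Lemma \ref{lem:taylor}, applied this time to $S$, yields
$$
1 < ABC_0H_1H_2^{n - \mu} \leq ABC_0H_2^{n + 1 - \mu} \leq ABC_0C_6^{n + 1 - \mu} \leq 1.
$$
So this case does not occur.
\end{proof}

\section{The Non-Archimedean Gap Principle} \label{sec:non-archimedean}

It remains to divide the inequalities \eqref{eq:p-adic_approximation} by $|y_1|_p$ and $|y_2|_p$. These numbers are bounded from below, as was noted in \cite[Section 6]{mosunov}.

\begin{proof}[Proof of Theorem \ref{thm:non-archimedean}]
Put $M = \max(1, |\alpha|_p, |\beta|_p)$. Let $C_6$ and $C_7$ be given by Theorem \ref{thm:general} for $K = \Q_p$, with $MC_0$ in place of $C_0$, and set
$$
C_3 = \max\left(C_6,\ C_0^{1/\mu}\right), \qquad C_4 = C_7.
$$
Assume \eqref{eq:p-adic_approximation} and $H_2 \geq H_1 \geq C_3$. Then $|y_1\alpha - x_1|_p < 1$. If $p \nmid y_1$, then $|y_1|_p = 1$. If $p \mid y_1$, then $|x_1|_p = 1$, and the ultrametric inequality gives $|y_1\alpha|_p = 1$. Either way $|y_1|_p \geq 1/M$, and likewise $|y_2|_p \geq 1/M$. Hence $\delta_i < MC_0H_i^{-\mu}$ for $i = 1, 2$. Since $n \leq d/2$, Theorem \ref{thm:general} completes the proof.
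\end{proof}

The applications in \cite{mosunov-thue-mahler} use the fact that $C_3$ and $C_4$ can be taken independent of $p$, and our proof gives this too. The polynomials $R$ and $S$ and the number $C_5$ are computed from the minimal polynomial of $\alpha$ and the expression of $\beta$ as a polynomial in $\alpha$. The prime enters only through the absolute values of finitely many fixed elements of $\Q(\alpha)$, namely $\alpha$, $\beta$, $1/R_X(\alpha, \beta)$ and the Taylor coefficients of $R$ and $S$, and upper bounds for these suffice. For each such element $\gamma$, choose a positive integer $c$ such that $c\gamma$ is an algebraic integer. Then $|\gamma|_p \leq |c|_p^{-1} \leq c$, whatever $p$ is.

\begin{thebibliography}{9}

\bibitem{bombieri-mueller}
E.~Bombieri and J.~Mueller.
\newblock On effective measures of irrationality for $\sqrt[r]{a/b}$ and related numbers.
\newblock {\em J. Reine Angew. Math.}, 342:173--196, 1983.

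\bibitem{bombieri-pila}
E.~Bombieri and J.~Pila.
\newblock The number of integral points on arcs and ovals.
\newblock {\em Duke Math. J.}, 59:337--357, 1989.

\bibitem{mckinnon-roth}
D.~McKinnon and M.~Roth.
\newblock An analogue of {L}iouville's theorem and an application to cubic surfaces.
\newblock arXiv:1306.2977, 2013.

\bibitem{mosunov-thesis}
A.~Mosunov.
\newblock {\em Generalizations of the Gap Principle and the Thue-Siegel Principle, with Applications to Diophantine Equations}.
\newblock PhD thesis, University of Waterloo, 2019.

\bibitem{mosunov}
A.~Mosunov.
\newblock On the generalization of the gap principle.
\newblock arXiv:2112.13919, 2021.

\bibitem{mosunov-thue-mahler}
A.~Mosunov.
\newblock Absolute bound on the number of solutions of certain {D}iophantine equations of {T}hue and {T}hue-{M}ahler type.
\newblock arXiv:2206.13653, 2022.

\bibitem{thue}
A.~Thue.
\newblock \"{U}ber {A}nn\"aherungswerte algebraischer {Z}ahlen.
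\newblock {\em J. Reine Angew. Math.}, 135:284--305, 1909.

\end{thebibliography}

\end{document}
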